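\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\z{\mathbb{Z}}
\newcommand\zop{{\mathbb{Z}[\frac{1}{p}]}}
\newcommand\dmgep{{DM^{eff}_{gm}[\frac{1}{p}]}}
\newcommand\chowep{{Chow^{eff}[\frac{1}{p}]}}
\newcommand\sv{SmVar}
\newcommand\spv{SmPrVar}
\newcommand\cu{\underline{C}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\p{\mathbb{P}}
\newcommand\oo{\mathcal{O}}
\newcommand\ca{\mathcal{A}}
\newcommand\cs{\mathcal{S}}
\newcommand\mi{\mathfrak{m}}
\newcommand\nn{\mathfrak{n}}
\newcommand\qi{\mathfrak{q}}
\DeclareMathOperator\spe{Spec}
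\DeclareMathOperator\proj{Proj}
\DeclareMathOperator\co{Cone}

\begin{document}

\title{$\zop$-motivic resolution of singularities without Gabber's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bondarko's theorem that, over a perfect field of characteristic $p$, effective Chow motives generate $\dmgep$ and form the heart of a bounded weight structure on it. His bounds for the weights of smooth varieties are included. Earlier proofs rely on Gabber's refinement of de Jong's theorem on alterations. Ours uses only de Jong's theorem, together with an elementary lemma: if a smooth $\z$-graded algebra has a homogeneous unit of degree $m\ge 2$, then its elements of degree less than $m$ generate a smooth subalgebra. The motivic part of the proof is a single induction inside $\dmgep$.
\end{abstract}

\tableofcontents

\section*{Introduction}

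In characteristic $0$, Hironaka's theorem implies that Voevodsky's geometric motives are generated by the motives of smooth projective varieties. Over a perfect field of characteristic $p$, de Jong's alterations give the same statement with rational coefficients. The denominators come from the degree of an alteration, which de Jong's theorem does not control. Bondarko \cite[Theorem 2.2.1]{bzp} proved that it is enough to invert $p$, and so obtained the \emph{Chow weight structure} on $\dmgep$. Our aim is to prove all four assertions of his theorem (Theorem \ref{tmain} below) by simpler means.

The proof in \cite{bzp} has two substantial ingredients. The first is Gabber's theorem on alterations of degree prime to a given $l\neq p$, which settles the case of $\z_{(l)}$-coefficients. The second is a passage from $\z_{(l)}$ to $\zop$ by means of a weight structure on a large category of motivic complexes. The later treatments of this and of related statements that we know (see \cite{kelly}, Riou's appendix to \cite{lyz}, and \cite{tvdb}) also start from Gabber's theorem. The second ingredient can be avoided by quoting Temkin's alterations of $p$-power degree \cite{temkin}, but this is a further strengthening of the first. All these routes thus depend both on de Jong's work and on Gabber's \emph{modification theorem} for tame group actions \cite{it}, which is proved using logarithmic geometry and canonical desingularization.

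We use neither ingredient. The motivic argument needs only smooth projective models of certain function fields, and Gabber's idea of passing to a Sylow subgroup (see \cite[Expos\'e X]{it}) reduces their construction to resolving $Y/G$, for $Y$ smooth and $G$ an $l$-group. One can divide by one central subgroup of order $l$ at a time. The quotient $X$ by such a subgroup carries an obvious $\z$-graded algebra $\ca$ of eigenfunctions, and we show that $X$ is resolved by performing the substitution
\[
X'=\proj_X \oo_X[\ca_1,\dots,\ca_{m-1}],\qquad \ca'=\bigoplus_{n\in\z}\oo_{X'}(n)
\]
for $m=l,l-1,\dots,2$. This formula involves no centres, coordinates or other choices. Hence there is nothing to glue, and equivariance is automatic. The one thing to be checked is Lemma \ref{lmain}, which is proved by applying Nakayama's lemma twice.

The geometry behind the formula is not new. Lowering the order of a cyclic quotient singularity by a weighted blow-up goes back to Fujiki \cite{fujiki}. The closest earlier work is that of Buonerba \cite{buo}, who used such blow-ups, along with stacks and toric charts, to resolve tame quotient singularities over algebraically closed fields; a more general result is in \cite{br}. The treatment of cyclic orbifolds and weighted blow-ups by circle or $\gm$-actions appears in \cite{np} and \cite{wlo}. Our motivic induction is that of \cite[Corollary 1.2.2 and Proposition 2.1.1]{bzp}, combined with the standard device of using several covers of coprime degrees at once. What we have not seen elsewhere is the formula above and its justification by Lemma \ref{lmain}. They allow us to write out the entire passage from de Jong's theorem to Bondarko's in about four pages. (Resolution of singularities in positive characteristic has recently been announced; see \cite[Remark 2]{ps}. We make no use of this much stronger assertion.)

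The paper is organized as follows. In \S\ref{sprel} we state the results that we quote, and prove the lemma on graded rings. In \S\ref{sres} we construct the required smooth projective models and deduce the theorem.

\begin{notat}
Throughout, $k$ is a perfect field of characteristic $p>0$, and $l$ is a prime different from $p$. A variety is a reduced separated $k$-scheme of finite type. We write $\sv$ and $\spv$ for the classes of smooth and of smooth projective varieties; these need not be connected. A \emph{function field} is a finitely generated extension $K$ of $k$, and a \emph{model} of $K$ is an integral variety $X$ with $k(X)\cong K$. Groups act on varieties by $k$-automorphisms, and in a graded $k$-algebra $k$ has degree $0$.

Let $D$ be a class of objects of a triangulated category. Then $\langle D\rangle$ is the strictly full triangulated subcategory generated by $D$. We call $D$ \emph{extension-stable} if it contains the middle term of every distinguished triangle $A\to B\to C$ whose outer terms it contains. The \emph{envelope} of $D$ is the smallest extension-stable class that contains $D$ and $0$ and is closed under retracts. Note that it is closed under finite direct sums.
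\end{notat}

\section{Preliminaries: motives, alterations, and graded rings}\label{sprel}

In \S\S\ref{smot}--\ref{sws} we list everything that we quote, apart from textbook algebraic geometry. None of it depends on Gabber's theorem. In \S\ref{slem} we prove the lemma that replaces that theorem.

\subsection{Basic properties of motives}\label{smot}

Let $\dmgep$ be Voevodsky's tensor triangulated category of effective geometric motives over $k$ with coefficients in $\zop$ (see \cite{voe} and \cite{mvw}). We write $M(U)$ for the motive of $U\in\sv$ in this category.

\begin{pr}\label{pmot}
1. The category $\dmgep$ is the idempotent completion of $\langle M(U),\ U\in\sv\rangle$. The functor $M$ takes disjoint unions to direct sums, and $M(U\times\p^1)\cong M(U)\oplus M(U)(1)[2]$.

2. Let $V\in \sv$, and let $Z\subset V$ be a smooth closed subvariety of pure codimension $c$. Then $\co(M(V\setminus Z)\to M(V))\cong M(Z)(c)[2c]$.

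3. Let $f:V\to U$ be a finite surjective morphism of degree $d$ between connected smooth varieties. Then there is a morphism ${}^tf:M(U)\to M(V)$ such that $M(f)\circ{}^tf=d\cdot \mathrm{id}$.

4. The retracts of the $M(P)$, $P\in\spv$, form a full subcategory equivalent to the category $\chowep$ of effective Chow motives. For $P,Q\in\spv$ and $i>0$ there are no non-zero morphisms $M(P)\to M(Q)[i]$.
\end{pr}
\begin{proof}
These facts are standard, and use neither resolution of singularities nor alterations.

1. This follows from the definitions; see \cite[\S2.1]{voe}.

2. This is the Gysin triangle; see \cite[Proposition 3.5.4]{voe} or \cite[Proposition 4.3]{deg}.

3. Take the transposed graph of $f$. It is a finite correspondence, and its push-forward to $U\times U$ is $d$ times the diagonal.

4. See \cite[\S6.7]{bv}. For $Q$ of pure dimension $d$, duality \cite[Theorem 5.23]{deg}, cancellation \cite{canc} and \cite[Theorem 19.1]{mvw} identify the group of morphisms $M(P)\to M(Q)[i]$ with $CH^d(P\times Q,-i)\otimes\zop$.
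\end{proof}

\subsection{De Jong's Galois alterations}\label{sdj}

We need only the following birational form of de Jong's theorem.

\begin{pr}\label{pdj}
For every function field $K/k$ there exist a connected $Y\in\spv$, a finite group $G$ acting faithfully on $Y$, and a $k$-embedding $K\subset k(Y)^G$ such that the extension $k(Y)^G/K$ is finite and purely inseparable.
\end{pr}
\begin{proof}
Apply \cite[Theorem 5.13 and Corollary 5.15]{dj2} to a projective model of $K$. (For algebraically closed $k$ this is \cite[Theorem 7.3]{dj1}; the general statement is also recalled in \cite[\S4.1]{cd}.) The resulting $Y$ is projective and regular, hence smooth since $k$ is perfect.
\end{proof}

Nothing is asserted here about the order of $G$. So the transfer argument applied to $Y$ itself gives only a statement with rational coefficients.

\subsection{Weight structures}\label{sws}

We use the sign convention of \cite{bws} and \cite{bzp}.

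\begin{defi}
A \emph{weight structure} $w$ on a triangulated category $\cu$ is a pair of additive retract-closed classes of objects $\cu^{w\le0}$, $\cu^{w\ge0}$ with the following properties.

(i) $\cu^{w\le 0}[1]\subset\cu^{w\le0}$ and $\cu^{w\ge0}[-1]\subset\cu^{w\ge0}$.

(ii) All morphisms from objects of $\cu^{w\ge0}$ to objects of $\cu^{w\le0}[1]$ vanish.

(iii) Every object $X$ fits into a distinguished triangle $X\to A\to B\to X[1]$ with $A\in\cu^{w\le0}$ and $B\in\cu^{w\ge0}$.

Put $\cu^{[i,j]}=\cu^{w\ge0}[-i]\cap\cu^{w\le0}[-j]$. The \emph{heart} of $w$ is the full subcategory on $\cu^{[0,0]}$, and $w$ is \emph{bounded} if every object lies in some $\cu^{[i,j]}$.
\end{defi}

\begin{pr}\label{pws}
1. For any weight structure the classes $\cu^{[i,j]}$ are extension-stable.

2. Let $H$ be a full additive retract-closed subcategory of $\cu$ such that $\cu$ is the idempotent completion of $\langle H\rangle$. Suppose that $\cu(X,Y[i])=0$ for all $X,Y$ in $H$ and all $i>0$. Then $H$ is the heart of a bounded weight structure on $\cu$.
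\end{pr}
\begin{proof}
These are formal facts on triangulated categories. See \cite[Proposition 1.3.3(3)]{bws} for the first one, and \cite[Theorem 4.3.2(II) and Proposition 5.2.2]{bws} for the second.
\end{proof}

\subsection{A lemma on smooth graded rings}\label{slem}

Let $A=\bigoplus_{n\in\z}A_n$ be a noetherian graded ring. We will use two simple observations. First, each $A_n$ is a finitely generated $A_0$-module: finitely many elements of $A_n$ generate the ideal $A_nA$, and the same elements then generate $A_n$ over $A_0$. Second, the annihilator of a graded $A$-module is a homogeneous ideal.

\begin{lem}\label{lmain}
Let $m\ge2$. Let $A$ be a $\z$-graded domain that is smooth over $k$, with $A_0$ of finite type over $k$. Suppose that $A$ has a homogeneous unit whose degree lies in $[1,m]$. Then the subring $B\subset A$ generated by all the $A_n$ with $n<m$ (negative $n$ included) is smooth over $k$.
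\end{lem}
\begin{proof}
If there is a homogeneous unit $v$ of degree in $[1,m-1]$, then $B=A$. Indeed, $v^{\pm1}\in B$, and every homogeneous element is a power of $v$ times an element of degree in $[0,m-1]$.

So let $u$ be a unit of degree $m$, and put $s=u^{-1}$. Then
\begin{equation}\label{egen}
B=A_0[s,A_1,\dots,A_{m-1}],\qquad B[s^{-1}]=A.
\end{equation}
Hence $B$ is a domain of finite type over $k$, of the same dimension $N$ as $A$. It suffices to prove that $\Omega_{B/k}$ is locally generated by $N$ elements, and this may be checked after localizing at each maximal ideal of $A_0$. We make such a localization and keep the notation. Now $A_0$ is local, with maximal ideal $\mi$ and with residue field $\kappa$ finite over $k$.

If $A$ now has a homogeneous unit of degree not divisible by $m$, then it has one of degree in $[1,m-1]$. So $B=A$ as before, and we are done. Assume that it has none. Then the homogeneous non-units of $A$ are exactly the homogeneous elements of
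\[
\nn=\bigoplus_{m\nmid n}A_n\ \oplus\ \bigoplus_{j\in\z}\mi u^j .
\]
Therefore $\nn$ is an ideal, and $A/\nn=\kappa[u^{\pm1}]$.

\emph{Generators of $\nn$.} The ring $A_\nn$ is the local ring of a smooth $N$-dimensional variety at the generic point of a curve, so it is regular of dimension $N-1$. By Nakayama's lemma we can choose $y_1,\dots,y_{N-1}$ among the homogeneous elements of $\nn$ so that they generate $\nn A_\nn$. The annihilator of $\nn/(y_1,\dots,y_{N-1})$ is then a homogeneous ideal not contained in $\nn$. Hence it contains a unit, and the $y_i$ generate $\nn$. After multiplying them by powers of $u$ we have $0\le\deg y_i<m$; in particular, $y_i\in B$.

\emph{The ideal $\qi=(s,y_1,\dots,y_{N-1})B$.} Any homogeneous $b\in\nn$ of degree less than $m$ can be written as $\sum b_iy_i$ with $b_i\in A$ homogeneous of degree $\deg b-\deg y_i<m$. So $b_i\in B$ and $b\in\qi$. Thus $\qi$ contains $\mi$, $A_1,\dots,A_{m-1}$ and $s$. On the other hand, (\ref{egen}) shows that $B_m\subset\nn$, since a monomial of positive degree must have a factor from one of $A_1,\dots,A_{m-1}$. Hence
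\[
\qi_0=sB_m+\sum_i y_iB_{-\deg y_i}\subset\nn_0=\mi .
\]
By (\ref{egen}) we conclude that $B/\qi=\kappa$.

\emph{Differentials.} Let $F$ be the quotient of $\Omega_{B/k}$ by the submodule generated by the $N$ elements $ds,dy_1,\dots,dy_{N-1}$. It is a finitely generated graded $B$-module. The conormal sequence gives $F/\qi F=\Omega_{\kappa/k}$, and this is zero since $k$ is perfect. By Nakayama's lemma $F$ is annihilated by an element of $1+\qi$, hence also by the degree $0$ component of that element. This component lies in $1+\mi$, so it is a unit. Thus $F=0$.
\end{proof}

\begin{rema}
The example to keep in mind is $A=k[y_1,\dots,y_r,u^{\pm1}]$ with $\deg y_i=a_i\in[0,m-1]$ and $\deg u=m$. Here $\spe A_0$ is the cyclic quotient singularity $\frac1m(a_1,\dots,a_r)$, and $B=k[y_1,\dots,y_r,u^{-1}]$. Note that the lemma allows $p$ to divide $m$. This matters, since we will apply it for all $m$ between $2$ and $l$.
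\end{rema}

\section{From Galois alterations to Chow motives}\label{sres}

In \S\ref{smod} we use Lemma \ref{lmain} to find smooth projective models for quotients by $l$-groups. In \S\ref{smain} we deduce the main theorem by induction on dimension.

\subsection{Smooth projective models in degree prime to $l$}\label{smod}

The following notion describes a quotient of a smooth variety by an action of $\gm$ with stabilizers of order at most $m$. Such quotient maps are usually called Seifert bundles.

\begin{defi}
Let $X$ be an integral projective variety and let $m\ge1$. A \emph{Seifert algebra of level $m$} on $X$ is a quasi-coherent graded $\oo_X$-algebra $\ca=\bigoplus_{n\in\z}\ca_n$ with $\ca_0=\oo_X$, such that $X$ is covered by affine open sets $V$ (the \emph{charts}) for which

(i) $\ca(V)$ is a domain, it is smooth over $k$, and $\ca_1(V)\ne0$;

(ii) $\ca(V)$ has a homogeneous unit whose degree lies in $[1,m]$.

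An action of a group on $(X,\ca)$ is an action on $X$ together with a compatible action on the graded algebra $\ca$.
\end{defi}

\begin{pr}\label{pseif}
Let $\ca$ be a Seifert algebra of level $m$ on $X$, and let a group $G$ act on $(X,\ca)$.

1. If $m=1$ then $X$ is smooth.

2. If $m\ge2$ then there exist an integral projective variety $X'$, a Seifert algebra $\ca'$ of level $m-1$ on it, an action of $G$ on $(X',\ca')$, and a $G$-equivariant birational morphism $X'\to X$.
\end{pr}
\begin{proof}
1. For a chart $V$ we have $\ca(V)=\oo(V)[u^{\pm1}]$ with $\deg u=1$. So $V\times\gm$ is smooth, and hence $V$ is smooth.

2. Let $\cs\subset\ca$ be the $\oo_X$-subalgebra generated by the coherent sheaves $\ca_1,\dots,\ca_{m-1}$. Put
\[
X'=\proj_X\cs,\qquad \ca'=\bigoplus_{n\in\z}\oo_{X'}(n).
\]
Since $\cs$ is of finite type and $\cs_0=\oo_X$, the scheme $X'$ is projective. Since $G$ preserves $\cs$, it acts on $(X',\ca')$ compatibly with its action on $X$.

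Let $V$ be a chart, and put $A=\ca(V)$ and $S=\cs(V)$. The preimage $\proj S$ of $V$ is integral, since $S$ is a domain and $S_1\ne0$. It is covered by the affine sets $D_+(f)$, where $0\ne f\in A_a$ and $1\le a\le m-1$. By the definition of the sheaves $\oo_{X'}(n)$ we have $\ca'(D_+(f))=S[f^{-1}]$.

Let $u\in A$ be a homogeneous unit of degree $d\ge1$. For $x,y\in A_n$ with $y\neq0$, the fraction
\[
x/y=(xy^{d-1}u^{-n})/(y^du^{-n})
\]
belongs to the fraction field of $A_0$. Hence $A_0\subset S[f^{-1}]_0\subset k(X)$. So $\proj S\to V$ is birational for every chart. It follows that $X'$ is integral and that $X'\to X$ is birational.

It remains to check that the $D_+(f)$ are charts of level $m-1$. The domain $S[f^{-1}]$ contains $A_1\neq0$, and $f$ is a unit of degree in $[1,m-1]$. If $b\in A_n$ with $n<0$, then $0\le n+ja<a$ for some $j>0$, and so $bf^j\in S$. Thus $S[f^{-1}]=B[f^{-1}]$, where $B$ is the ring of Lemma \ref{lmain}. By that lemma it is smooth.
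\end{proof}

\begin{coro}\label{cmod}
1. Suppose that $k$ contains a primitive $l$-th root of unity $\zeta$. Let a finite $l$-group $G$ act on a connected $Y\in\spv$. Then $k(Y)^G$ has a smooth projective model.

2. For arbitrary perfect $k$, every function field $K/k$ has a finite extension of degree prime to $l$ that has a smooth projective model.
\end{coro}
\begin{proof}
1. We use induction on the order of $G$. We can assume that the action is faithful and that $G$ is non-trivial. Choose a central element $\sigma\in G$ of order $l$, and let $C$ be the subgroup that it generates. Let $\pi:Y\to X=Y/C$ be the quotient; $X$ is an integral projective variety. Put
\[
\ca=\bigoplus_{n\in\z}\{h\in\pi_*\oo_Y:\ \sigma h=\zeta^nh\}\,t^n\ \subset\ (\pi_*\oo_Y)[t^{\pm1}].
\]
This is the algebra of $C$-invariants for the action extended by $\sigma t=\zeta^{-1}t$. So $\spe_X\ca=(Y\times\gm)/C$. This scheme is integral, and it is smooth because $C$ acts freely on $Y\times\gm$. The element $t^l$ is a unit of degree $l$. Since $k(Y)/k(X)$ is a Kummer extension with group $C$, the sheaf $\ca_1$ is non-zero at the generic point. Thus $\ca$ is a Seifert algebra of level $l$. Since $\sigma$ is central, the action of $G$ on $\pi_*\oo_Y$ preserves each eigensheaf. So $G$ acts on $(X,\ca)$ through the coefficients $h$.

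Apply Proposition \ref{pseif}(2) $l-1$ times, and then Proposition \ref{pseif}(1). We obtain a connected $Y_1\in\spv$ with an action of $G$, and an equivariant birational morphism $Y_1\to X$. The subgroup $C$ acts trivially on $k(Y_1)=k(Y)^C$, hence on $Y_1$. Since $k(Y_1)^{G/C}=k(Y)^G$, the inductive assumption for $G/C$ finishes the proof.

2. Let $\zeta$ be a primitive $l$-th root of unity in an algebraic closure of $K$. Put $k'=k(\zeta)$ and $K'=K(\zeta)$; then $k'$ is perfect and $[K':K]<l$. Let $(Y,G)$ be given by Proposition \ref{pdj} for $K'/k'$. Choose a Sylow $l$-subgroup $G_l\subset G$ and put $L=k'(Y)^{G_l}$. For some $e\ge0$ we have
\[
[L:K]=[G:G_l]\cdot p^e\cdot[K':K],
\]
which is prime to $l$. By assertion 1, $L$ has a smooth projective model over $k'$. This model is also smooth and projective over $k$, since $k'/k$ is finite and separable.
\end{proof}

\subsection{The main theorem}\label{smain}

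\begin{theo}[Bondarko]\label{tmain}
1. The motives of smooth projective varieties generate $\dmgep$ up to retracts; that is, the idempotent completion of $\langle M(P),\ P\in\spv\rangle$ is the whole of $\dmgep$.

2. $\chowep$ is the heart of a bounded weight structure $w_{Chow}$ on $\dmgep$.

3. If $U\in\sv$ has dimension $m$, then $M(U)\in\dmgep^{[0,m]}$.

4. If $U$ is a dense open subvariety of $V\in\sv$, then $\co(M(U)\to M(V))$ belongs to $\dmgep^{w_{Chow}\ge0}$.
\end{theo}
\begin{proof}
For $m\ge-1$ let $E_m$ be the envelope of
\[
\{M(P)[-i]:\ P\in\spv,\ 0\le i\le m\};
\]
so $E_{-1}$ consists of zero objects. We have
\begin{equation}\label{eincl}
E_m\cup E_m[-1]\subset E_{m+1},\qquad E_m(1)[2]\subset E_m.
\end{equation}
Indeed, it suffices to check these inclusions on generators, and $M(P)(1)[2]$ is a retract of $M(P\times\p^1)$. Consider the following statements.

\begin{itemize}
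\item[$(a_m)$] $M(U)\in E_m$ for every $U\in\sv$ of dimension at most $m$.
\item[$(b_m)$] $\co(M(U)\to M(V))\in E_{m-1}$ for every $V\in\sv$ of dimension at most $m$ and every dense open $U\subset V$.
\end{itemize}

The statement $(a_{-1})$ concerns only the empty variety, and is trivial. We prove that $(a_{m-1})\Rightarrow(b_m)\Rightarrow(a_m)$ for all $m\ge0$.

\smallskip
\emph{Proof that $(a_{m-1})$ implies $(b_m)$.} We use noetherian induction on the reduced closed subscheme $V\setminus U$. If it is empty there is nothing to prove. Otherwise, since $k$ is perfect, it has a non-empty smooth connected open subset $Z$. Then $W=U\cup Z$ is open in $V$, and $Z$ is closed in $W$, say of codimension $c$. Since $U$ is dense, $\dim Z\le m-1$. By Proposition \ref{pmot}(2), $(a_{m-1})$ and (\ref{eincl}),
\[
\co(M(U)\to M(W))\cong M(Z)(c)[2c]\in E_{m-1}.
\]
The cone of $M(W)\to M(V)$ lies in $E_{m-1}$ by the noetherian induction. By the octahedral axiom, $\co(M(U)\to M(V))$ is an extension of these two cones. So it lies in $E_{m-1}$ too.

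\smallskip
\emph{Proof that $(b_m)$ implies $(a_m)$.} For $U\subset V$ as in $(b_m)$, both the cone and its shift by $[-1]$ belong to $E_m$. Hence
\begin{equation}\label{ebir}
M(U)\in E_m\iff M(V)\in E_m.
\end{equation}
Now let $U\in\sv$ have dimension at most $m$. We can assume that $U$ is connected, and by (\ref{ebir}) we may shrink it.

Consider the finite extensions of $k(U)$ that have smooth projective models. By Corollary \ref{cmod}(2), their degrees do not all lie in any one maximal ideal of $\zop$. So there are such extensions $L_1,\dots,L_r$, with degrees $d_i$ and models $P_i\in\spv$, and elements $c_i\in\zop$ such that $\sum c_id_i=1$.

Let $f_i:U_i\to U$ be the normalization of $U$ in $L_i$. It is finite and surjective of degree $d_i$. Outside a proper closed subset $T_i$, the variety $U_i$ is isomorphic to an open subvariety of $P_i$. Remove the proper closed subsets $f_i(T_i)$ from $U$, and their preimages from all the $U_j$. Now each $U_i$ is a dense open subvariety of $P_i$, and so $M(U_i)\in E_m$ by (\ref{ebir}). Proposition \ref{pmot}(3) gives
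\[
\sum_i c_i\,M(f_i)\circ{}^tf_i=\mathrm{id}_{M(U)}.
\]
Thus $M(U)$ is a retract of $\bigoplus_iM(U_i)$, and so $M(U)\in E_m$.

\smallskip
We have proved $(a_m)$ and $(b_m)$ for all $m\ge 0$. The four assertions follow.

1. The retracts of objects of $\langle M(P),\ P\in\spv\rangle$ form a retract-closed triangulated subcategory. It contains every $E_m$, hence every $M(U)$. By Proposition \ref{pmot}(1) it is the whole of $\dmgep$.

2. By assertion 1 and Proposition \ref{pmot}(4), we can apply Proposition \ref{pws}(2) to $H=\chowep$.

3, 4. The class $\dmgep^{[0,m]}$ is retract-closed, it is extension-stable by Proposition \ref{pws}(1), and it contains the generators of $E_m$. So it contains $E_m$. Now assertion 3 follows from $(a_m)$, and assertion 4 follows from $(b_m)$ for $m=\dim V$.
\end{proof}

\begin{rema}
1. The proof gives a two-sided bound in assertion 4: if $\dim V=m\ge1$, then the cone lies in $\dmgep^{[0,m-1]}$.

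2. The prime $p$ has to be inverted for two reasons. Proposition \ref{pdj} introduces a purely inseparable extension, and an automorphism of order $p$ gives no decomposition into eigensheaves.

3. Corollary \ref{cmod}(2) is the birational part of Gabber's theorem over a perfect field. We do not reprove the rest of that theorem, which produces a normal crossings boundary and treats more general bases. After spreading out as above and using generic flatness, Corollary \ref{cmod}(2) yields Proposition 1.2.1 of \cite{bzp}, through which Gabber's theorem enters the proofs in that paper. So the applications in \cite[\S3]{bzp} (weight complexes, $K_0$, birational motives, the Chow $t$-structure and duality) can also be based on \S\ref{smod}.
\end{rema}

\end{document}
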